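\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exc}{\mathcal{E}}

\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Integral points in families of elliptic curves]{On integral points and primitive divisors in families of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the elliptic curves $y^2=x^3+A(t)x+B(t)$, where $A,B$ are given integer polynomials, the $j$-invariant is non-constant and $t$ runs through the rationals. For all but $(\log X)^{O(1)}$ parameters of height at most $X$ we prove the Hall-Lang conjecture for the points that depend linearly on the generic Mordell-Weil group, as well as a primitive divisor theorem with a bound independent of $t$. Under a condition on the leading terms of $A$ and $B$, only finitely many positive integers $t$ are exceptional.
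\end{abstract}

\maketitle

\section{Introduction}

Integral points on elliptic curves that depend on a parameter have been determined for a number of individual families, usually under the assumption that the rank is as small as possible. Typical examples are the papers of Dujella \cite{Dujella} and Duquesne \cite{Duquesne}. Behind such results stands a conjecture of Lang \cite{Lang}, extending one of Hall, according to which the integer solutions of
\begin{equation*}
	y^2=x^3+Ax+B,\qquad A,B\in\Z,\quad 4A^3+27B^2\neq 0,
\end{equation*}
satisfy
\begin{equation}\label{eq:HL}
	|x|\leq C\max\{|A|,|B|\}^{C}
\end{equation}
with an absolute constant $C$. The general bounds obtained by Baker's method are exponential in a power of the coefficients.

The difficulty remains when small generators are at hand. Suppose that an integral point is a combination of a fixed number of points whose heights are comparable to the logarithmic height $h$ of the curve. Then David's estimate for linear forms in elliptic logarithms \cite{David} bounds $\log |x|$ by a power of $h$, whereas \eqref{eq:HL} asks for a bound linear in $h$. For the multiples $lP$ of a single point Ingram \cite{Ingram} proved that at most one $l$ beyond a bound depending on the Tamagawa numbers gives an integral point (see also Stange \cite{Stange}). His theorem gives no uniform bound for this one index. Similarly, the results of Hindry and Silverman \cite{HS} concern the number of integral points and not their size.

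A closely related problem concerns the denominators of the points $lP$. Silverman \cite{Sil88} showed that all but finitely many of them have a primitive prime divisor, and Verzobio \cite{Verzobio} gave an effective bound, depending on the curve, for the last exception. Ingram and Silverman \cite{IS} bounded the number of exceptions uniformly, if the $j$-invariant is integral or if the $abc$-conjecture holds. Uniform bounds for the last exception have been obtained for twists of a fixed curve and for special families, see \cite{EMW,IS}.

In this paper we treat both problems for an arbitrary one-parameter family with non-constant $j$-invariant and of arbitrary rank. We obtain the expected uniform bounds for all rational parameters outside a set of polylogarithmic size, and for most families for all large integer parameters. The latter is an elliptic counterpart of the results on parametrized Thue equations that began with Thomas \cite{Thomas} (see also \cite{AMZ}).

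\section{Notations and statement of the results}

Throughout the paper $A,B\in\Z[T]$ are fixed polynomials such that $\Delta=4A^3+27B^2$ is not zero and $j=6912A^3/\Delta$ is not constant. We consider the elliptic curve
\begin{equation*}
	E:\quad y^2=x^3+A(T)x+B(T)
\end{equation*}
over $\Q(T)$. Its Mordell-Weil group $\Gamma=E(\Q(T))$ is finitely generated, and we denote its rank by $r$. If $\Delta(t)\neq 0$, the substitution $T=t$ gives an elliptic curve $E_t$ and a homomorphism $P\mapsto P(t)$ from $\Gamma$ to $E_t$. For rational $t$ we put
\begin{equation*}
	\Gamma_t=\{Q\in E_t(\Q)\: :\: kQ=P(t)\text{ for some $k\geq 1$ and some $P\in\Gamma$}\}.
\end{equation*}
By Silverman's specialization theorem \cite{Sil83} we have $\Gamma_t=E_t(\Q)$ for all but finitely many of those $t$ for which $E_t(\Q)$ has rank $r$.

For $t=a/b$ in lowest terms with $b>0$ we write $H(t)=\max\{|a|,b\}$. For a rational point $Q\neq O$ we write $h(Q)=\log H(x(Q))$. As usual $\log^+x=\log\max\{1,x\}$.

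\begin{theorem}\label{th:rational}
	Let $0<\epsilon<1$. There are a constant $C=C(E,\epsilon)$ and a set $\Exc\subset\Q$, containing the rational zeros of $\Delta$, such that
	\begin{equation}\label{eq:count}
		\#\{t\in\Exc\: :\: H(t)\leq X\}\leq C(\log X)^{3(r+1)(r+2)/\epsilon}
	\end{equation}
	for all $X\geq 3$, and such that
	\begin{equation}\label{eq:main}
		\log^+|x(Q)|\leq C\left(\log H(t)+h(Q)^{\epsilon}\right)
	\end{equation}
	for all $t\in\Q\setminus\Exc$ and all $Q\in\Gamma_t\setminus\{O\}$.
\end{theorem}

For comparison, the number of all rationals of height at most $X$ has order $X^2$. For integer parameters we can usually remove the exceptions.

\begin{theorem}\label{th:integer}
	Assume that $\deg\Delta=\max\{3\deg A,2\deg B\}$ or that the leading coefficient of $B$ is negative. Then the set $\Exc$ in Theorem \ref{th:rational} can be chosen so that it contains only finitely many positive integers.
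\end{theorem}

The first alternative says that $j$ has no pole at infinity. It holds unless the leading terms of $4A^3$ and $27B^2$ cancel. Negative integers are treated by replacing $T$ with $-T$.

In order to state the consequences, fix an integer $\chi\geq 1$ with $\deg A\leq 4\chi$ and $\deg B\leq 6\chi$. For $t=a/b$ the curve $E_t$ has the integral model
\begin{equation}\label{eq:model}
	y^2=x^3+b^{4\chi}A(t)x+b^{6\chi}B(t),
\end{equation}
on which $Q$ has the first coordinate $b^{2\chi}x(Q)$. We denote the denominator of this number by $D(Q)^2$, with $D(Q)\geq 1$, and call $Q$ \emph{integral} if $D(Q)=1$. In the following corollaries $\Exc$ is the set provided by the two theorems for $\epsilon=1/2$, enlarged by finitely many elements.

\begin{corollary}\label{cor:HL}
	There is a constant $C_1=C_1(E)$ such that for $t\in\Q\setminus\Exc$ every integral point $Q\in\Gamma_t$ satisfies $h(Q)\leq C_1\log H(t)$.
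\end{corollary}

Since $j$ is not constant, the larger coefficient of \eqref{eq:model} grows at least like a positive power of $H(t)$. Hence \eqref{eq:HL} holds, with a constant depending on the family, for all integral points on all curves \eqref{eq:model} with $t\notin\Exc$ whose rank equals $r$.

\begin{corollary}\label{cor:sections}
	There is a finite set $\mathcal{P}\subset\Gamma$ such that, for $t\in\Q\setminus\Exc$ and $P\in\Gamma$, the point $P(t)$ can be integral only if $P\in\mathcal{P}$. Under the assumption of Theorem \ref{th:integer} there is a constant $C_2=C_2(E)$ such that for integers $t>C_2$ the point $P(t)$ can be integral only if $x(P)\in\Q[T]$.
\end{corollary}

\begin{corollary}\label{cor:zsig}
	There is a constant $C_3=C_3(E)$ with the following property. Let $t\in\Q\setminus\Exc$, let $P\in\Gamma$ have infinite order and put $D_l=D(lP(t))$. Then for every $l>C_3$ there is a prime which divides $D_l$ but none of $D_1,\dots,D_{l-1}$.
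\end{corollary}

\begin{remark}
	We do not prove the full Hall-Lang conjecture. Our results say nothing about points outside $\Gamma_t$, and we cannot show that $\Exc$ is finite. Remark~\ref{rem:split} explains why Theorem \ref{th:integer} needs its assumption.
\end{remark}

The paper is organized as follows. In Section \ref{sec:aux} we attach a small linear form in elliptic logarithms to every point with a large first coordinate. With the lower bounds quoted in Section \ref{sec:linforms} we show in Section \ref{sec:first} that only forms whose coefficients are bounded by a power of $\log H(t)$ matter. In Section \ref{sec:combine} we assume that one such form is small for several parameters and eliminate the logarithms and the period. What remains is a polynomial of bounded degree, and this gives Theorem \ref{th:rational}. In Section \ref{sec:integer} we pass to a linear form in logarithms which are independent of $t$ and obtain Theorem \ref{th:integer}. The corollaries are deduced in Section \ref{sec:cor}.

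Playing a first bound, polynomial in the logarithm of the parameter, against a second estimate is the standard scheme for parametrized Thue equations \cite{Thomas}. Heintze and Ziegler \cite{HZ} combine it, for Pillai's problem, with an elimination based on several solutions. Our elimination rests on Manin's differential operator, which Corvaja, Demeio, Masser and Zannier \cite{CDMZ} have used to control the multiplicities of torsion values of a section.

\section{Auxiliary results on heights and elliptic logarithms}\label{sec:aux}

From now on $c$ denotes positive constants depending only on $E$, which may change from one occurrence to the next. For rational $t$ we abbreviate $H=H(t)$ and $L=\log H$. We always assume that $H$ is large in terms of $E$ and $\epsilon$; the finitely many other parameters are put into $\Exc$.

By the Nagell-Lutz theorem, applied to \eqref{eq:model}, every rational torsion point $Q\neq O$ of $E_t$ satisfies $|x(Q)|\leq H^c$. This proves both theorems if $r=0$, and so we assume $r\geq 1$. We fix independent points $P_1,\dots,P_r\in 2\Gamma$. They generate a subgroup of finite index in $\Gamma$. For $n=(n_1,\dots,n_r)\in\Z^r$ we put
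\begin{equation*}
	P_n=n_1P_1+\dots+n_rP_r\qquad\text{and}\qquad |n|=\max_i|n_i|.
\end{equation*}
The canonical height on $E_t$ is normalized by $\hat h(Q)=\lim 4^{-l}h(2^lQ)$.

\begin{lemma}\label{lem:heights}
	The following statements hold.
	\begin{enumerate}[label={\roman*)},leftmargin=*]
		\item $|\hat h(Q)-h(Q)|\leq cL$ for all $Q\in E_t(\Q)\setminus\{O\}$.
		\item $c^{-1}|n|^2L\leq\hat h(P_n(t))\leq c|n|^2L$ for all $n\in\Z^r$.
		\item At most $cL^{3/2}$ points $Q\in E_t(\Q)$ satisfy $\hat h(Q)\leq 1/c$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	The coefficients, the discriminant and the $j$-invariant of \eqref{eq:model} have logarithmic height at most $cL$. So the first statement is the comparison of the two heights in \cite{Sil90}. By \cite{Sil83} the matrix of the height pairing of the $P_i(t)$, divided by $L$, converges for $H\to\infty$ to the matrix of the height pairing of the $P_i$ over $\Q(T)$. The limit is positive definite because $j$ is not constant. This gives the second statement.

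	The third is the main theorem of Masser \cite{Masser} for the field $\Q$: there is an absolute constant $c'$ such that a curve $y^2=4x^3-g_2x-g_3$ over $\Q$ has at most $c'w^{3/2}$ rational points of canonical height less than $1/c'$, if $w\geq 1$ bounds the logarithmic height of $(1:g_2:g_3)$.
\end{proof}

The usual box principle now shows that a small multiple of each point of $\Gamma_t$ comes from $\Gamma$.

\begin{lemma}\label{lem:index}
	Let $Q\in\Gamma_t$ have infinite order. Then $kQ=P_n(t)$ for some $n\neq 0$ and some $k\geq 1$ with
	\begin{equation*}
		k\leq cL^{(r+3)/2}\qquad\text{and}\qquad |n|\leq ck(1+h(Q))^{1/2}.
	\end{equation*}
\end{lemma}

\begin{proof}
	Let $k$ be the order of $Q$ modulo the group generated by the $P_i(t)$, and write $kQ=P_n(t)$. Then $n\neq 0$. The points
	\begin{equation*}
		Q_l=lQ-\sum_{i=1}^r\left\lfloor\frac{ln_i}{k}\right\rfloor P_i(t),\qquad 0\leq l<k,
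	\end{equation*}
	are distinct. In $E_t(\Q)\otimes\Q$ they are combinations of the $P_i(t)$ with coefficient vectors in $[0,1)^r$. Divide this cube into $M^r$ cubes of side $1/M$. By Lemma~\ref{lem:heights}~ii) two points belonging to the same cube have a difference of canonical height at most $cL/M^2$. For a suitable $M\leq cL^{1/2}$ we may therefore apply Lemma~\ref{lem:heights}~iii), and each cube accounts for at most $cL^{3/2}$ of the points. This is the bound for $k$. The bound for $n$ follows from
	\begin{equation*}
		|n|^2L\leq ck^2\hat h(Q)\leq ck^2(h(Q)+L). \qedhere
	\end{equation*}
\end{proof}

We turn to elliptic logarithms. For real $t$ with $\Delta(t)\neq 0$ let $\wp_t$ be the Weierstrass function with invariants $g_2=-4A(t)$ and $g_3=-4B(t)$, and let $\omega(t)$ be its least positive real period. The map $z\mapsto(\wp_t(z),\wp_t'(z)/2)$ identifies $\R/\omega(t)\Z$ with the identity component of $E_t(\R)$. If $f_t(\xi)=\xi^3+A(t)\xi+B(t)$ and $e_t$ is the largest real root of $f_t$, then
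\begin{equation}\label{eq:period}
	\omega(t)=\int_{e_t}^{\infty}\frac{d\xi}{\sqrt{f_t(\xi)}}.
\end{equation}

The rational function $W=(2AB'-3A'B)/\Delta$ is not zero, since $j$ is not constant. By Legendre's relation it is, up to a constant factor, the Wronskian of a basis of periods. Thus the periods are annihilated by the Picard-Fuchs operator
\begin{equation*}
	\mathcal{L}=\frac{d^2}{dT^2}-\frac{W'}{W}\,\frac{d}{dT}+q
\end{equation*}
with a certain $q\in\Q(T)$. We need Manin's theorem of the kernel \cite{Manin} (see also \cite{Coleman}) in the following form.

\begin{lemma}\label{lem:manin}
	There is a homomorphism $\mathcal{M}:\Gamma\to\Q(T)$ such that $\mathcal{L}u=\mathcal{M}(P)$ whenever $u(t)$ is an elliptic logarithm of $P(t)$ depending analytically on $t$. The kernel of $\mathcal{M}$ is the torsion subgroup of $\Gamma$.
\end{lemma}

We choose a common denominator $G\in\Z[T]$ of $\mathcal{M}(P_1),\dots,\mathcal{M}(P_r)$. Then there is an integer $d$ such that for all $n\neq 0$
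\begin{equation}\label{eq:Gn}
	\mathcal{M}(P_n)=G_n/G,\qquad G_n\in\Z[T]\setminus\{0\},\qquad \deg G_n\leq d.
\end{equation}

Let $\Sigma$ be the finite set of real algebraic numbers which are zeros of $\Delta$, $W$ or $G$, or poles of $q$ or of some $x(P_i)$. By an \emph{admissible interval} we mean a connected component of $\R\setminus\Sigma$. Since $P_i\in 2\Gamma$, for real $t\notin\Sigma$ the point $P_i(t)$ lies on the identity component of $E_t(\R)$, and it differs from $O$. So it has a unique elliptic logarithm $u_i(t)$ with $0<u_i(t)<\omega(t)$. The functions $\omega,u_1,\dots,u_r$ are analytic on every admissible interval. For $n\in\Z^r$ and $m\in\Z$ we put
\begin{equation*}
	\Lambda_{n,m}(t)=n_1u_1(t)+\dots+n_ru_r(t)+m\omega(t).
\end{equation*}

\begin{lemma}\label{lem:size}
	Let $Y\geq 2$, and let $\theta$ be a real number with $t'\leq\theta\leq t''$, where $t',t''$ are rationals of height at most $Y$ in the same admissible interval. Then $|W(\theta)|$, $|G(\theta)|$ and $\omega(\theta)$ lie between $Y^{-c}$ and $Y^c$.
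\end{lemma}

\begin{proof}
	By Liouville's inequality $t'$ and $t''$, and therefore $\theta$, have distance at least $Y^{-c}$ from $\Sigma$. The non-real zeros and poles of $\Delta,W,G$ have a fixed positive distance from $\R$, and $|\theta|\leq Y$. This gives the claim for $W$ and $G$, and also for $\Delta$.

	It follows that the roots of $f_\theta$ have absolute value at most $Y^c$ and mutual distances at least $Y^{-c}$. In particular, the roots other than $e_\theta$ have distance at least $Y^{-c}$ from the half-line $[e_\theta,\infty)$. On this half-line the quotient of $f_\theta(\xi)$ and $(\xi-e_\theta)(1+\xi-e_\theta)^2$ therefore lies between $Y^{-c}$ and $Y^c$. Now the claim for $\omega$ follows from \eqref{eq:period}.
\end{proof}

\begin{lemma}\label{lem:form}
	There is a constant $c_0$ with the following property. If $Q\in\Gamma_t\setminus\{O\}$ satisfies $|x(Q)|>H^{c_0}$, then there are $n\neq 0$ and $m$ such that
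	\begin{equation*}
		0<|\Lambda_{n,m}(t)|\leq|x(Q)|^{-1/4}\quad\text{and}\quad\max\{|n|,|m|\}\leq cL^{(r+3)/2}(1+h(Q))^{1/2}.
	\end{equation*}
\end{lemma}

\begin{proof}
	If $c_0\geq 1$ is large enough, then $Q$ has infinite order, $x=x(Q)$ is positive, and $f_t(\xi)\geq\xi^3/4$ for all $\xi\geq x$. Hence $Q$ lies on the identity component and has a real elliptic logarithm $z$ with
	\begin{equation*}
		0<|z|=\int_x^\infty\frac{d\xi}{2\sqrt{f_t(\xi)}}\leq\min\left\{2x^{-1/2},\frac{\omega(t)}{2}\right\}.
	\end{equation*}
	Take $k$ and $n$ from Lemma \ref{lem:index}. Then $kz$ is an elliptic logarithm of $P_n(t)$, so that $kz=\Lambda_{n,m}(t)$ for an integer $m$ with $|m|\leq r|n|+k$. Finally, we have $2k\leq H^{1/4}\leq x^{1/4}$, since $H$ is large.
\end{proof}

\section{Lower bounds for linear forms in elliptic logarithms}\label{sec:linforms}

We need a lower bound whose dependence on the curve is polynomial in its logarithmic height. Such a bound is due to David.

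\begin{lemma}[Th\'eor\`eme 2.1 in \cite{David}]\label{lem:david}
	Let $\wp$ be a Weierstrass function with rational invariants $g_2,g_3$, and let $\mathcal{A}$ be the covolume of its period lattice. Let $z_1,\dots,z_k$ be elliptic logarithms of rational points of the associated curve, periods being allowed. Let $V\geq 3$ be an upper bound for the logarithmic heights of $(1:g_2:g_3)$ and of the $j$-invariant, for the canonical heights of the $k$ points, and for the numbers $|z_i|^2/\mathcal{A}$. Let $N\geq 3$ and let $b_1,\dots,b_k$ be integers with $|b_i|\leq N$. If $\Lambda=b_1z_1+\dots+b_kz_k$ is not zero, then
	\begin{equation*}
		\log|\Lambda|\geq-C(k)V^{2k+2}(\log N)^2,
	\end{equation*}
	where $C(k)$ depends only on $k$.
\end{lemma}

This is a weakened form of David's statement. We take the degree equal to $1$, his free parameter equal to Euler's number and $\log V_i=10V$, and we use $U=10V+\log N$ as the logarithmic bound for the coefficients. His estimate for $-\log|\Lambda|$ is then at most a constant times
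\begin{equation*}
	(U+1)(\log U+V+1)^{k+1}(10V)^k.
\end{equation*}

For ordinary logarithms only fixed algebraic numbers will occur. So the following consequence of Baker's theory, contained for example in \cite{Matveev}, is enough.

\begin{lemma}\label{lem:baker}
	Let $\ell_1,\dots,\ell_k$ be complex numbers whose exponentials are algebraic. There is a constant $C'$, depending only on these numbers, such that for $N\geq 3$ every non-zero sum $b_1\ell_1+\dots+b_k\ell_k$ with integers $|b_i|\leq N$ has absolute value at least $N^{-C'}$.
\end{lemma}

\section{Bounds for the coefficients in terms of $\log H(t)$}\label{sec:first}

We start with an estimate which is valid for all parameters, but depends badly on $L$.

\begin{proposition}\label{prop:first}
	Every $Q\in\Gamma_t\setminus\{O\}$ satisfies
	\begin{equation*}
		\log^+|x(Q)|\leq cL^{2r+4}\left(\log(L+h(Q))\right)^2.
	\end{equation*}
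\end{proposition}

\begin{proof}
	We may assume that $|x(Q)|>H^{c_0}$. We apply Lemma \ref{lem:david} with $k=r+1$ to the linear form of Lemma \ref{lem:form}, and we only have to show that $V=cL$ is allowed. For the heights this is clear from Lemma \ref{lem:heights}.

	Let $i\omega^*$ with $\omega^*>0$ be the least purely imaginary period of $\wp_t$, and let $\tau$ be the period ratio in the standard fundamental domain. The periods $\omega=\omega(t)$ and $i\omega^*$ generate a sublattice of index at most $2$, whence $\mathcal{A}\geq\omega\omega^*/2$. Moreover, $\operatorname{Im}\tau$ is $\mathcal{A}$ divided by the square of the length of a shortest period. We obtain
	\begin{equation*}
		\frac{u_i(t)^2}{\mathcal{A}}\leq\frac{\omega^2}{\mathcal{A}}\leq\frac{4\mathcal{A}}{(\omega^*)^2}\leq 4\operatorname{Im}\tau\leq c\log(2+|j(t)|)\leq cL. \qedhere
	\end{equation*}
\end{proof}

Put $\kappa=(3r+6)/\epsilon$. For $\mu\geq 1$ let $\Exc_\mu$ be the set of all $t\in\Q\setminus\Sigma$ for which there are $n\in\Z^r\setminus\{0\}$ and $m\in\Z$ with
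\begin{equation}\label{eq:exceptional}
	\max\{|n|,|m|\}\leq(\log H(t))^\kappa\qquad\text{and}\qquad|\Lambda_{n,m}(t)|\leq H(t)^{-\mu}.
\end{equation}
These sets shrink when $\mu$ grows.

\begin{lemma}\label{lem:reduction}
	If $t\notin\Exc_\mu$ and $H(t)$ is large, then \eqref{eq:main} holds for all $Q\in\Gamma_t\setminus\{O\}$, with a constant $C$ depending only on $E$, $\epsilon$ and $\mu$.
\end{lemma}

\begin{proof}
	If $h(Q)\geq L^{(4r+8)/\epsilon}$, then Proposition \ref{prop:first} gives
	\begin{equation*}
		\log^+|x(Q)|\leq c\,h(Q)^{\epsilon/2}(\log(2h(Q)))^2\leq Ch(Q)^\epsilon.
	\end{equation*}
	Now let $h(Q)<L^{(4r+8)/\epsilon}$ and $|x(Q)|>H^{c_0}$. Since $L$ is large, the coefficients in Lemma \ref{lem:form} are at most
	\begin{equation*}
		cL^{(r+3)/2+(2r+4)/\epsilon}\leq L^\kappa.
	\end{equation*}
	As $t\notin\Exc_\mu$, we conclude that $H^{-\mu}<|x(Q)|^{-1/4}$, that is $\log|x(Q)|<4\mu L$.
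\end{proof}

So it remains to show that for large $\mu$ the set $\Exc_\mu$ has the properties which the two theorems claim for $\Exc$.

\section{Combining the linear forms for several parameters}\label{sec:combine}

The next proposition says that one linear form cannot be very small for many parameters of similar height. It is important that nothing in it depends on the size of $n$ and $m$.

\begin{proposition}\label{prop:combine}
	There is a constant $\mu_1=\mu_1(E)$ such that the following holds for all $\mu\geq\mu_1$, $Y\geq 2$, $n\in\Z^r\setminus\{0\}$ and $m\in\Z$. Every admissible interval contains fewer than $4(d+1)$ rationals $t$ with
	\begin{equation}\label{eq:small}
		H(t)\leq Y^2\qquad\text{and}\qquad|\Lambda_{n,m}(t)|\leq Y^{-\mu}.
	\end{equation}
\end{proposition}

\begin{proof}
	We write $\Lambda=\Lambda_{n,m}$ and consider on the given interval the functions
	\begin{equation*}
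		\beta=\frac{\Lambda}{\omega}\qquad\text{and}\qquad\psi=\frac{\omega^2}{W}\,\beta'=\frac{\Lambda'\omega-\Lambda\omega'}{W}.
	\end{equation*}
	From $\mathcal{L}\omega=0$ we get
	\begin{equation*}
		\Lambda''\omega-\Lambda\omega''=\omega\,\mathcal{L}\Lambda+\frac{W'}{W}(\Lambda'\omega-\Lambda\omega').
	\end{equation*}
	Together with Lemma \ref{lem:manin} and \eqref{eq:Gn} this yields
	\begin{equation}\label{eq:psi}
		\psi'=\frac{\omega}{W}\,\mathcal{L}\Lambda=\frac{\omega}{WG}\,G_n.
	\end{equation}

	Let $t_1<t_2<t_3<t_4$ be four solutions of \eqref{eq:small} in the interval. Their mutual distances are at least $Y^{-4}$, and Lemma \ref{lem:size}, with $Y^2$ in place of $Y$, applies on $[t_1,t_4]$. Hence $|\beta(t_i)|\leq Y^{c-\mu}$ for all $i$. By the mean value theorem there are $\theta'\in(t_1,t_2)$ and $\theta''\in(t_3,t_4)$ at which $|\beta'|\leq Y^{c-\mu}$, and thus $|\psi|\leq Y^{c-\mu}$. Since $\theta''-\theta'\geq t_3-t_2\geq Y^{-4}$, the mean value theorem, now applied to $\psi$, gives a point $\theta\in(t_1,t_4)$ with $|\psi'(\theta)|\leq Y^{c-\mu}$. By \eqref{eq:psi} we arrive at
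	\begin{equation}\label{eq:Gsmall}
		|G_n(\theta)|\leq Y^{c-\mu}.
	\end{equation}

	Assume now that there are $4(d+1)$ solutions. We arrange them in increasing order and split them into $d+1$ consecutive groups of four. This produces points $\theta_0,\dots,\theta_d$ satisfying \eqref{eq:Gsmall}, with absolute values at most $Y^2$ and mutual distances at least $Y^{-4}$. The interpolation formula
	\begin{equation*}
		G_n(T)=\sum_{i=0}^dG_n(\theta_i)\prod_{l\neq i}\frac{T-\theta_l}{\theta_i-\theta_l}
	\end{equation*}
	shows that all coefficients of $G_n$ have absolute value at most $Y^{c-\mu}$. Here $c$ does not depend on $n,m,Y$ or $\mu$. For $\mu>c$ this is impossible, because $G_n$ is a non-zero polynomial with integer coefficients.
\end{proof}

Let $\mu\geq\mu_1$. Every $t\in\Exc_\mu$ with $2\leq H(t)\leq X$ satisfies $Y\leq H(t)<Y^2$ for some $Y=2^{2^i}\leq X$. By \eqref{eq:exceptional} it is a solution of \eqref{eq:small} for one of at most $(2(2\log Y)^\kappa+1)^{r+1}$ pairs $(n,m)$. There are only finitely many admissible intervals. So by Proposition \ref{prop:combine} the number of these $t$ is at most a constant times
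\begin{equation*}
	\sum_{2^{2^i}\leq X}2^{i\kappa(r+1)}\leq C(\log X)^{\kappa(r+1)}.
\end{equation*}
This is \eqref{eq:count}, and in view of Lemma \ref{lem:reduction} the proof of Theorem \ref{th:rational} is complete.

\section{The case of an integer parameter}\label{sec:integer}

In this section the assumption of Theorem \ref{th:integer} is in force, and $t$ is a large positive real number. We put
\begin{equation*}
	\rho=\max\left\{\frac{\deg A}{4},\frac{\deg B}{6}\right\}\qquad\text{and}\qquad s=t^{-1/24}.
\end{equation*}
Since $12\rho\in\Z$, the number $t^\rho$ is an even power of $s$. The substitution $x=t^{2\rho}\tilde x$, $y=t^{3\rho}\tilde y$ transforms $E_t$ into
\begin{equation*}
	\tilde y^2=\tilde f_s(\tilde x)=\tilde x^3+\tilde A(s)\tilde x+\tilde B(s),
\end{equation*}
where $\tilde A,\tilde B\in\Z[s^2]$ do not both vanish at $s=0$. The points of $\Gamma$ get coordinates in $\Q(s^2)$. The period and the elliptic logarithms become
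\begin{equation*}
	v_0(s)=t^\rho\omega(t)\qquad\text{and}\qquad v_i(s)=t^\rho u_i(t),\quad 1\leq i\leq r.
\end{equation*}

\begin{lemma}\label{lem:limit}
	The functions $v_0,\dots,v_r$ extend holomorphically to a disc around $s=0$. Moreover, one of the following statements holds.
	\begin{enumerate}[label={\roman*)},leftmargin=*]
		\item The curve $\tilde y^2=\tilde f_0(\tilde x)$ is an elliptic curve, and the $v_i(0)$ are elliptic logarithms of rational points on it.
		\item There is an algebraic number $\gamma\neq 0$ such that all numbers $\exp(v_i(0)/\gamma)$ are algebraic.
	\end{enumerate}
\end{lemma}

\begin{proof}
	We first check that the largest real root of $\tilde f_0$ is simple. If $\deg\Delta=12\rho$, then all roots are simple. Otherwise $\tilde f_0(\xi)=(\xi-\delta)^2(\xi+2\delta)$, where $2\delta^3=\tilde B(0)$ is the leading coefficient of $B$. By assumption $\delta<0$, and so the largest root is the simple root $-2\delta$.

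	This root extends to an even analytic function $e(s)$, which is the largest real root of $\tilde f_s$ for small real $s$. We write $\tilde f_s(\xi)=(\xi-e(s))g_s(\xi)$, so that $g_s$ is a monic quadratic polynomial which is positive on $[e(s),\infty)$. The real component through $O$ is parametrized by $\varphi\in\R/\pi\Z$ via
	\begin{equation*}
		\tilde x=e(s)+\cot^2\varphi,\qquad\tilde y=-\cot\varphi\,\sqrt{g_s(\tilde x)}.
	\end{equation*}
	In this parameter we have
	\begin{equation*}
		\frac{d\tilde x}{2\tilde y}=\frac{d\varphi}{\sqrt{R(\varphi,s)}},\qquad\text{where}\quad R(\varphi,s)=\sin^4\varphi\cdot g_s(e(s)+\cot^2\varphi).
	\end{equation*}
	Now $R$ is a trigonometric polynomial in $\varphi$ whose coefficients are analytic in $s$, and $R(\varphi,0)>0$ for all real $\varphi$. Consequently
	\begin{equation*}
		I(\varphi,s)=\int_0^\varphi\frac{d\varphi'}{\sqrt{R(\varphi',s)}}
	\end{equation*}
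	is analytic in a neighbourhood of $[0,\pi]\times\{0\}$. We have $v_0(s)=I(\pi,s)$ and $v_i(s)=I(\varphi_i(s),s)$, where $\varphi_i(s)\in(0,\pi)$ is the parameter of $P_i$.

	The function $\cot^2\varphi_i(s)=\tilde x(P_i)-e(s)$ is meromorphic at $0$ and of even order there. Hence $\cot\varphi_i(s)$ is meromorphic at $0$ too. So one of $\cot\varphi_i(s)$ and $\tan\varphi_i(s)$ is real analytic at $0$, and therefore $\varphi_i(s)$ extends analytically to $s=0$. This proves the first assertion.

	The value $\varphi_i(0)$ belongs to the limit of $P_i$ for $s\to 0$, which is a non-singular rational point of the cubic $\tilde y^2=\tilde f_0(\tilde x)$, possibly $O$. Thus $v_i(0)$ is an integral of $d\tilde x/(2\tilde y)$ from $O$ to this point, and $v_0(0)$ is an integral along a closed path. If the cubic is smooth, this is statement i). Otherwise it has a node. Its non-singular part is then isomorphic over $\overline{\Q}$ to the multiplicative group, and $d\tilde x/(2\tilde y)$ corresponds to $\gamma\,dw/w$ for an algebraic $\gamma\neq 0$. This is statement ii).
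\end{proof}

Let $t$ be a large integer, and let $n\neq 0$ and $m$ satisfy $\max\{|n|,|m|\}\leq N$, where $N=(\log t)^\kappa$. We consider the holomorphic function
\begin{equation*}
	\lambda_{n,m}=n_1v_1+\dots+n_rv_r+mv_0,
\end{equation*}
whose value at $s=t^{-1/24}$ is $t^\rho\Lambda_{n,m}(t)$. On a fixed disc around $0$ it is bounded by $cN$. The argument depends on whether it vanishes at $0$.

\subsection{The case $\lambda_{n,m}(0)\neq 0$}

The number $\lambda_{n,m}(0)$ is a linear form in logarithms which do not depend on $t$. By Lemma \ref{lem:limit} either Lemma \ref{lem:david} or Lemma \ref{lem:baker} applies, and in both cases
\begin{equation*}
	|\lambda_{n,m}(0)|\geq\exp\left(-c(\log N)^2\right)=\exp\left(-c\kappa^2(\log\log t)^2\right).
\end{equation*}
On the other hand Cauchy's inequalities give
\begin{equation*}
	|\lambda_{n,m}(s)-\lambda_{n,m}(0)|\leq cNs=c(\log t)^\kappa t^{-1/24}.
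\end{equation*}
For large $t$ we conclude that $|\lambda_{n,m}(s)|\geq s$.

\subsection{The case $\lambda_{n,m}(0)=0$}

The pairs $(n,m)$ with $\lambda_{n,m}(0)=0$ form a subgroup $\mathcal{R}$ of $\Z^{r+1}$ which does not depend on $t$. Since $v_0(0)\neq 0$, every non-zero element of $\mathcal{R}$ has $n\neq 0$. For such an element $P_n\neq O$, and hence $\lambda_{n,m}$ does not vanish identically.

We claim that $\lambda_{n,m}\in\Q[[s]]$ for all $(n,m)\in\mathcal{R}\setminus\{0\}$. Indeed, near $O$ the function $\zeta=-\tilde x/\tilde y$ is a power series $z+\cdots$ in the elliptic logarithm $z$ with coefficients in $\Q[\tilde A,\tilde B]$. The same holds for the inverse series, which is the logarithm of the formal group \cite[Chapter IV]{AEC}. Both converge in a fixed disc when $s$ is small. As $\lambda_{n,m}(s)$ is an elliptic logarithm of $P_n$ which tends to $0$ with $s$, the function $\zeta(P_n)\in\Q(s)$ vanishes at $s=0$. Substituting it into the inverse series gives $\lambda_{n,m}$, and the claim follows.

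The functions $\lambda_{n,m}$ with $(n,m)\in\mathcal{R}$ span a vector space of finite dimension. So the orders at $0$ of its non-zero elements are bounded by some $l_0=l_0(E)$. Since $\mathcal{R}$ is finitely generated, the coefficients of $s,\dots,s^{l_0}$ of all these functions have a common denominator. Therefore, if $l\leq l_0$ is the order of our function $\lambda_{n,m}$, its coefficient of $s^l$ has absolute value at least $1/c$. By Cauchy's inequalities we obtain for large $t$
\begin{equation*}
	|\lambda_{n,m}(s)|\geq s^l\left(\frac1c-cNs\right)\geq s^{l_0+1}.
\end{equation*}

\medskip

In both cases we have shown that
\begin{equation*}
	|\Lambda_{n,m}(t)|\geq t^{-\rho-(l_0+1)/24},
\end{equation*}
where $l_0=0$ if $\mathcal{R}=\{0\}$. Choose $\mu\geq\mu_1$ with $\mu>\rho+(l_0+1)/24$. Since $H(t)=t$, no large integer satisfies \eqref{eq:exceptional}. Hence $\Exc_\mu$ contains only finitely many positive integers, and Theorem \ref{th:integer} follows from Lemma \ref{lem:reduction}.

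\begin{remark}\label{rem:split}
	If $j$ has a pole at infinity and the leading coefficient of $B$ is positive, then the largest root of $\tilde f_0$ is double and $v_0$ grows like $\log t$. The main term of $\lambda_{n,m}$ then still contains $\log t$, and the argument of this section breaks down. For such families we only have Theorem \ref{th:rational}.
\end{remark}

\section{Proofs of the corollaries}\label{sec:cor}

We take $\epsilon=1/2$ and $t\in\Q\setminus\Exc$, so that all constants depend only on $E$.

\begin{proof}[Proof of Corollary \ref{cor:HL}]
	If $Q$ is integral, the denominator of $x(Q)$ divides $b^{2\chi}$. By \eqref{eq:main} we get
	\begin{equation*}
		h(Q)\leq\log^+|x(Q)|+2\chi L\leq c\left(L+h(Q)^{1/2}\right),
	\end{equation*}
	and this implies $h(Q)\leq cL$.
\end{proof}

Let $k_0$ be the index in $\Gamma$ of the group generated by $P_1,\dots,P_r$.

\begin{proof}[Proof of Corollary \ref{cor:sections}]
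	Assume that $P(t)$ is integral and write $k_0P=P_n$. Corollary \ref{cor:HL} and Lemma \ref{lem:heights} give $|n|^2L\leq c\hat h(P(t))\leq cL$. So $|n|$ is bounded. As the torsion subgroup of $\Gamma$ is finite, $P$ belongs to a finite set $\mathcal{P}$.

	Let $P\in\mathcal{P}$ with $x(P)\notin\Q[T]$. A suitable positive integer multiple of $x(P)$ is the sum of a polynomial in $\Z[T]$ and a non-zero rational function which vanishes at infinity. Its value at a large integer is not an integer. Together with Theorem~\ref{th:integer} this proves the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zsig}]
	We follow Silverman's argument in \cite{Sil88}, with \eqref{eq:main} in place of Siegel's theorem. Put $Q=P(t)$ and $\eta=\hat h(Q)$. Since $k_0P=P_n$ with $n\neq 0$, Lemma \ref{lem:heights} gives $\eta\geq L/c\geq 1$ and $|h(lQ)-l^2\eta|\leq c\eta$. By the definition of $D_l$ we have
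	\begin{equation*}
		\left|2\log D_l+\log^+|x(lQ)|-h(lQ)\right|\leq cL,
	\end{equation*}
	and \eqref{eq:main} shows that $\log^+|x(lQ)|\leq cl\eta$. Hence
	\begin{equation}\label{eq:Dl}
		(l^2-cl)\eta\leq 2\log D_l\leq(l^2+c)\eta\qquad\text{for all } l\geq 1.
	\end{equation}

	For a prime $p$ the indices $l$ with $p\mid D_l$ are the positive elements of a subgroup of $\Z$. For such $l$ the formal group of \eqref{eq:model} gives
	\begin{equation*}
		\operatorname{ord}_pD_{kl}=\operatorname{ord}_pD_l+\operatorname{ord}_pk,
	\end{equation*}
	see \cite[Chapters IV and VII]{AEC}. This includes $p=2$, because for a short Weierstrass equation duplication in the formal group has the shape $2\zeta+O(\zeta^5)$.

	Assume that every prime factor $p$ of $D_l$ divides an earlier term. Then $p$ divides $D_{l/\ell}$ for some prime $\ell\mid l$, and we obtain
	\begin{equation*}
		\log D_l\leq\log l+\sum_{\ell\mid l}\log D_{l/\ell},
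	\end{equation*}
	where $\ell$ runs through the prime divisors of $l$. The sum of $\ell^{-2}$ over all primes is less than $1/2$. Thus \eqref{eq:Dl} yields $(l^2-cl)\eta\leq(l^2/2+cl)\eta$, and $l$ is bounded by a constant depending only on $E$.
\end{proof}

\end{document}
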